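\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\aaa}{\mathsf{a}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\pp}{\mathsf{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cc}{cc}

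\title{Cones, congruences, and positive rules for plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The plethysm coefficients $\aaa^\lambda_{\mu[\nu]}$ are the Schur coefficients of $s_\mu[s_\nu]$. We fix $\mu$ or $\nu$ and bound the lengths of the other two partitions. We show that the coefficients then count, without signs, the points of lattice cosets in a finite disjoint union of rational cones with apex at the origin. The case of $\SL_2$ proves a conjecture of Guti\'errez, Orellana, Saliola, Schilling, and Zabrocki. For $s_\mu[s_h]$ the cones are explicit. We also show that Mulmuley's Ehrhart conjecture, which is false as stated, holds for a single closed simplex once congruence conditions are allowed. Finally, we give two explicit positive rules with no bound on the length of $\lambda$: one for $|\mu|=3$ and $\nu$ a rectangle, and one for $\ell(\mu)\leqslant2$ and $|\nu|=2$.
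\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Composing two Schur functors gives a representation of the general linear group whose character is the \emph{plethysm}
\[
s_\mu[s_\nu]=\sum_\lambda \aaa^\lambda_{\mu[\nu]}\,s_\lambda .
\]
Stanley \cite[Problem 9]{Sta} asked for a combinatorial interpretation of these coefficients. Positive rules are known in few cases. They include Littlewood's formula for $s_w[s_2]$ \cite[\S I.8]{Mac}, Thrall's formula for $s_3[s_h]$ \cite{Thr}, the domino rule of Carr\'e and Leclerc for $|\mu|=2$ \cite{CL}, and the rule of Pak, Panova, and Swanson for $\ell(\lambda)\leqslant2$ \cite{PPS}.

Littlewood--Richardson coefficients count lattice points in polytopes, and Mulmuley \cite{Mul} conjectured the same for plethysm coefficients. Multiplicities of this kind are piecewise quasi-polynomial \cite{MS}, and they can be computed as \emph{signed} sums of lattice point counts \cite{KM16}. However, Kahle and Micha\l ek \cite{KM18} found stretched plethysm coefficients that are not the Ehrhart function of any closed polytope.

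Guti\'errez, Orellana, Saliola, Schilling, and Zabrocki \cite{GOSSZ} returned to the question through the series
\[
\mathbb A_\mu=\sum_{\ell(\lambda)\leqslant n}\sum_{\ell(\nu)\leqslant m}\aaa^\lambda_{\mu[\nu]}\,x^\lambda y^\nu
\qquad\text{and}\qquad
\mathbb B_\mu=\sum_{\ell(\lambda)\leqslant n}\sum_{\ell(\nu)\leqslant m}\aaa^\lambda_{\nu[\mu]}\,x^\lambda y^\nu ,
\]
which they proved to be rational. For $n=2$ and $m=1$, they conjectured that $A_\mu(z,q)=q\,\mathbb A_\mu(q,q^{-1};z)$ enumerates the lattice points of a disjoint union of rational half-open cones \cite[Conj.~1.1]{GOSSZ}, and they checked this for $|\mu|\leqslant5$. They also asked whether a relaxed form of Mulmuley's conjecture survives.

Our main results are as follows.
\begin{enumerate}
\item For all $\mu$, $n$, and $m$, the coefficients of $\mathbb A_\mu$ and $\mathbb B_\mu$ count points of lattice cosets in a finite disjoint union of open simplicial cones with apex at the origin (see Theorem~\ref{thm:main} and Corollary~\ref{cor:cones}). This proves the conjecture of \cite{GOSSZ} and extends it to every rank. For $s_\mu[s_h]$, which contains Stanley's original problem, the cones come from an explicit hyperplane arrangement (see Theorem~\ref{thm:explicit}).

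\item For every $w$ and $n$, the Littlewood--Richardson fillings for $s_\nu^w$ in $n$ variables can be sorted into the plethysms $s_\mu[s_\nu]$ by finitely many linear inequalities and congruences (see Corollary~\ref{cor:split}).

\item Every stretched plethysm coefficient counts the points of a fixed periodic set in the dilates of one closed simplex, whose dimension is the degree of the quasi-polynomial (see Theorem~\ref{thm:stretch}).

\item We give an explicit rule for $s_\mu[s_\nu]$ when $|\mu|=3$ and $\nu$ is any rectangle (see Theorem~\ref{thm:cube}). This extends Thrall's formula from one row to any number of rows. Blasiak's rule for LLT polynomials \cite{Bla}, evaluated at a cube root of unity \cite{LLT}, already describes $s_{21}[s_\nu]$ and the sum $s_3[s_\nu]+s_{111}[s_\nu]$. The new step is to separate the two summands.

\item We give an explicit rule for $s_\mu[s_2]$ and $s_\mu[s_{11}]$ when $\mu$ has at most two rows (see Theorem~\ref{thm:pencil}). This extends Littlewood's formula.
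\end{enumerate}

These results fall short of a full solution to Stanley's problem. In (1)--(3), the number of copies of each cone and the congruence conditions are finite data that have to be computed once the fixed parameters are chosen. The rules in (4) and (5) need no such data, but they cover only the stated families.

The paper is organized as follows. In Section~\ref{s:geom} we prove the main positivity theorem. In Section~\ref{s:comb} we turn it into counting statements and discuss the Foulkes conjecture. Section~\ref{s:stretch} treats stretched coefficients. Section~\ref{s:rules}, which can be read independently, contains the two explicit rules.

\section{Geometric picture}\label{s:geom}

In this section, we realize plethysm coefficients as a multigraded Hilbert function and show that its iterated differences along suitable rays are nonnegative. The use of rational singularities for plethysm is due to Mulmuley \cite{Mul}, who worked along one ray at a time. Here we treat all the rays of a cone at once.

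\subsection{Preliminaries}

Let $\NN=\{0,1,2,\ldots\}$. We write $V_\lambda$ for the $\GL_n$-module with character $s_\lambda$, and $U_n\subset\GL_n$ for the group of upper unitriangular matrices. Local cohomology with support in an ideal $\bb$ is denoted $H^j_\bb$. We use three standard results.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}
\item \cite{Pop} If $E$ is a finite-dimensional representation of a connected reductive group with maximal unipotent subgroup $U$, then $\Sym(E)^U$ is finitely generated and has rational singularities.
\item \cite{Bou} If a reductive group, not necessarily connected, acts on a finitely generated $\C$-algebra with rational singularities, then its ring of invariants has rational singularities.
\item \cite{Fle,Wat} Let $A\neq\C$ be a finitely generated $\NN$-graded domain with $A_0=\C$ and rational singularities. Then $A$ is Cohen--Macaulay and has negative $a$-invariant. In particular, $H^j_{A_+}(A)_k=0$ for all $j\geqslant0$ and $k\geqslant0$.
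\end{enumerate}
\end{theorem}

\subsection{Algebras of highest weight vectors}\label{ss:algebras}

Fix $n,m\geqslant1$ and $\mu\vdash w\geqslant1$, and put $r=n+m$. For $\gamma=(\lambda,\nu)\in\ZZ^r$ write $X^\gamma=x^\lambda y^\nu$. Let $f(\gamma)$ be the coefficient of $X^\gamma$ in $\mathbb A_\mu$ or in $\mathbb B_\mu$. In each case we define an $\NN^r$-graded domain $R$, a finite group $W$ acting on $R$, and a module $M$ over $S=R^W$.

For $\mathbb B_\mu$, let $W$ be trivial and let
\[
M=R=\Sym(V_\mu\otimes\C^m)^{U_n\times U_m},
\]
graded by weight.

For $\mathbb A_\mu$, take the $(U_n\times U_m^w)$-invariants of $\Sym(\C^n\otimes\C^m)^{\otimes w}$. Then take invariants under the group of $w$-tuples of diagonal matrices in $\GL_m$ with product $1$. By the Cauchy identity, the result is
\[
R=\bigoplus_{\ell(\nu)\leqslant m}\bigl(V_\nu^{\otimes w}\bigr)^{U_n}.
\]
The group $W=S_w$ permutes the tensor factors. Let $M=\varepsilon_\mu R$, where $\varepsilon_\mu\in\C S_w$ is a Young idempotent of shape $\mu$.

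The Cauchy identity in the first case and Schur--Weyl duality in the second give
\[
f(\gamma)=\dim M_\gamma .
\]
In both cases $R_0=\C$. By Theorem~\ref{thm:tools}, $R$ is finitely generated and has rational singularities. Hence $R$ is a finitely generated graded $S$-module, and $M$ is a direct summand of it.

\subsection{Adapted cones}

Call $\delta\in\NN^r$ \emph{visible} at a closed point $z\in\Spec S$ if some element of $S_\delta$ does not vanish at $z$. The degrees visible at $z$ are closed under addition.

\begin{de}
Let $v_1,\ldots,v_s\in\NN^r$ be linearly independent. The relatively open cone $\sigma=\sum_i\R_{>0}v_i$, with these generators, is \emph{adapted} if the following holds at every $z$: whenever some lattice point of $\sigma$ is visible at $z$, all of $v_1,\ldots,v_s$ are visible at $z$. We allow $s=0$, in which case $\sigma=\{0\}$.
\end{de}

\begin{lemma}\label{lem:fan}
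The support of $f$ is contained in a finite disjoint union of adapted cones.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_p$ be homogeneous generators of $S$, of nonzero degrees $\delta_1,\ldots,\delta_p$. For $J\subseteq\{1,\ldots,p\}$, let $\mathcal C_J$ be the closed cone spanned by the $\delta_j$ with $j\in J$. Let $\mathcal C$ be the cone spanned by all of them. If $0\neq g\in R_\gamma$, then $\prod_{\pi\in W}\pi g$ is a nonzero element of $S_{|W|\gamma}$. Hence $\mathcal C$ contains the support of $f$.

Choose a rational simplicial fan with support $\mathcal C$ such that every $\mathcal C_J$ is a union of its cones. On each ray choose a lattice vector $v$ that is divisible enough for the implication
\[
v\in\mathcal C_J\ \Longrightarrow\ v\in\sum_{j\in J}\NN\delta_j
\]
to hold for every $J$. The degrees visible at $z$ form the monoid $\sum_{j\in J}\NN\delta_j$, where $J=\{j\mid g_j(z)\neq0\}$. If a relatively open cone $\sigma$ of the fan meets this monoid, then $\overline\sigma\subseteq\mathcal C_J$. So the generators of $\sigma$ lie in the monoid.
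\end{proof}

For the rest of this section, fix an adapted cone $\sigma$ with generators $v_1,\ldots,v_s$. Define the ideal
\[
\bb=(S_{v_1})(S_{v_2})\cdots(S_{v_s})\subseteq S .
\]

\begin{proposition}\label{prop:vanish}
We have $H^j_\bb(M)_\gamma=0$ for all $j\geqslant0$ and all $\gamma\in\sigma\cap\ZZ^r$.
\end{proposition}

\begin{proof}
If $s=0$ then $\bb=S$ and the claim is trivial, so let $s\geqslant1$. Since $M$ is a direct summand of $R$, it suffices to prove the claim for $R$.

Put $R^{(\gamma)}=\bigoplus_{k\geqslant0}R_{k\gamma}$, graded by $k$, and define $S^{(\gamma)}$ likewise. The ring $R^{(\gamma)}$ is the ring of invariants of the kernel of the character $\gamma\colon(\C^*)^r\to\C^*$. So it is finitely generated and has rational singularities.

Let $\theta_1,\ldots,\theta_p$ be homogeneous generators of $S^{(\gamma)}$ of positive degree. They vanish simultaneously at $z$ exactly when no positive multiple of $\gamma$ is visible at $z$. Now $\sigma$ is adapted, and some positive multiple of $\gamma$ lies in $\sum_i\NN v_i$. So this happens exactly when some $v_i$ is not visible at $z$. Hence $\bb$ and $(\theta_1,\ldots,\theta_p)$ have the same radical, and $H^\bullet_\bb(R)$ is computed by the \v Cech complex of $R$ on $\theta_1,\ldots,\theta_p$.

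The degree $\gamma$ part of this complex is the degree $1$ part of the \v Cech complex of $R^{(\gamma)}$ on the same elements. Since $R^{(\gamma)}$ is finite over $S^{(\gamma)}$, we obtain
\[
H^j_\bb(R)_\gamma=H^j_{R^{(\gamma)}_+}\bigl(R^{(\gamma)}\bigr)_1 .
\]
The right-hand side is zero by Theorem~\ref{thm:tools}(3), or trivially if $R^{(\gamma)}=\C$.
\end{proof}

\subsection{Positivity of finite differences}

Write $\Delta_iF(\gamma)=F(\gamma+v_i)-F(\gamma)$, and $\Delta^d=\Delta_1^{d_1}\cdots\Delta_s^{d_s}$ for $d\in\NN^s$. Let $L=\sum_i\NN v_i$. A finitely generated graded $S$-module $E$ is \emph{acyclic from} $u\in\ZZ^r$ if $H^j_\bb(E)_\gamma=0$ for all $j\geqslant0$ and all $\gamma\in u+L$. The next lemma is a multigraded form of the usual hyperplane section argument.

\begin{lemma}\label{lem:cut}
Let $E$ be acyclic from $u$, and let $1\leqslant i\leqslant s$. There is a module $E'$, acyclic from $u+v_i$, such that
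\[
\dim E'_{\gamma+v_i}=\dim E_{\gamma+v_i}-\dim E_\gamma\qquad\text{for all }\gamma\in u+L .
\]
Moreover, $E'$ is zero or has smaller Krull dimension than $E$.
\end{lemma}

\begin{proof}
The module $\bar E=E/H^0_\bb(E)$ is acyclic from $u$ and agrees with $E$ in the degrees $u+L$. If $\bar E=0$, take $E'=0$.

Otherwise, no associated prime of $\bar E$ contains $\bb$, so none contains the vector space $S_{v_i}$. There are finitely many associated primes. Hence a general $\theta\in S_{v_i}$ is a nonzerodivisor on $\bar E$. Define $E'$ by the exact sequence
\[
0\longrightarrow\bar E(-v_i)\xrightarrow{\ \theta\ }\bar E\longrightarrow E'\longrightarrow0 .
\]
Both statements about dimensions follow. If $\gamma\in u+v_i+L$, then $\gamma$ and $\gamma-v_i$ both lie in $u+L$. The long exact sequence of local cohomology then gives $H^j_\bb(E')_\gamma=0$ for all $j$.
\end{proof}

We can now prove the main result of this section.

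\begin{theorem}\label{thm:main}
Let $\sigma$ be an adapted cone and let $u\in\sigma\cap\ZZ^r$. The integers $c_{u,d}=\Delta^df(u)$ are nonnegative for all $d\in\NN^s$, and they vanish for $|d|>\dim R$. For all $k\in\NN^s$,
\begin{equation}\label{eq:newton}
f(u+k_1v_1+\cdots+k_sv_s)=\sum_{d\in\NN^s}c_{u,d}\binom{k_1}{d_1}\cdots\binom{k_s}{d_s}.
\end{equation}
\end{theorem}

\begin{proof}
Since $u+L\subseteq\sigma$, Proposition~\ref{prop:vanish} shows that $M$ is acyclic from $u$. Apply Lemma~\ref{lem:cut} a total of $|d|$ times, using the index $i$ exactly $d_i$ times. The resulting module has dimension $\Delta^df(u)$ in degree $u+\sum_id_iv_i$. It is the zero module if $|d|>\dim R$. Equation~\eqref{eq:newton} is Newton's interpolation formula, which holds for every function on $\NN^s$.
\end{proof}

\section{Combinatorial interpretation for plethysm coefficients}\label{s:comb}

In this section, we read Theorem~\ref{thm:main} as a counting formula. In one variable, the link between positivity in a binomial basis and unions of open simplices is due to Breuer \cite{Bre}.

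\subsection{Generating functions and cones}

For an adapted cone $\sigma$, let $\Pi_\sigma$ be the finite set of lattice points in $\sum_i(0,1]v_i$. Every lattice point of $\sigma$ can be written uniquely as $u+\sum_ik_iv_i$ with $u\in\Pi_\sigma$ and $k\in\NN^s$. For $d\in\NN^s$ define
\[
C_{\sigma,d}=\Bigl\{\Bigl(\sum_it_iv_i,\,(e_{ij})\Bigr)\in\R^r\times\R^{|d|}\ \Bigm|\ 0<e_{i1}<\cdots<e_{id_i}<t_i\ \text{ for all } i\Bigr\}.
\]
This is a relatively open rational simplicial cone with apex at the origin. We call a series \emph{positive} if it is a finite sum of terms $X^\beta/\prod_j(1-X^{\delta_j})$ with $\beta\in\NN^r$ and $\delta_j\in\NN^r\setminus\{0\}$.

\begin{cor}\label{cor:cones}
Let $\sigma$ range over the cones of Lemma~\ref{lem:fan}.
\begin{enumerate}
\item For each $u\in\Pi_\sigma$ and each $d$, take $c_{u,d}$ copies of $C_{\sigma,d}$, each equipped with the lattice coset $(u+\sum_i\ZZ v_i)\times\ZZ^{|d|}$. Then $f(\gamma)$ is the number of coset points in these cones whose first component is $\gamma$.
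\item The series $\mathbb A_\mu$ and $\mathbb B_\mu$ are positive. Explicitly,
\begin{equation}\label{eq:gf}
\sum_\gamma f(\gamma)X^\gamma=\sum_\sigma\sum_{u\in\Pi_\sigma}\sum_d c_{u,d}\,\frac{X^{u+d_1v_1+\cdots+d_sv_s}}{\prod_i(1-X^{v_i})^{d_i+1}} .
\end{equation}
\item Conjecture~1.1 of \cite{GOSSZ} holds for every $\mu$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $\gamma=u+\sum_ik_iv_i=\sum_it_iv_i$ with $u\in\Pi_\sigma$. Then $k_i<t_i\leqslant k_i+1$, so the open interval $(0,t_i)$ contains exactly $k_i$ integers. Hence $C_{\sigma,d}$ has $\prod_i\binom{k_i}{d_i}$ coset points above $\gamma$, and (1) follows from \eqref{eq:newton}. Summing \eqref{eq:newton} over $k$ gives (2).

A term $X^\beta/\prod_{j=1}^p(1-X^{\delta_j})$ enumerates the lattice points $(a_0,\ldots,a_p)$ of the translated cone $\{1\}\times\R_{\geqslant0}^p$ by the linear weight $a_0\beta+\sum_ja_j\delta_j$. Using separate coordinates for different terms makes these cones disjoint. Now take $n=2$ and $m=1$, specialize $(x_1,x_2,y_1)=(q,q^{-1},z)$, and multiply by $q$. This proves (3).
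\end{proof}

\subsection{Explicit cones for $s_\mu[s_h]$}

Consider $\mathbb A_\mu$ with $m=1$, so that $\gamma=(\lambda,h)$. The constituents of $s_\mu[s_h]$ have at most $w$ rows, so we may assume $n\leqslant w$. Put $\lambda_{n+1}=0$. The support of $f$ lies in the cone
\[
\mathcal C=\{(\lambda,h)\in\R^{n+1}\mid\lambda_1\geqslant\cdots\geqslant\lambda_n\geqslant0,\ |\lambda|=wh\}.
\]

\begin{theorem}\label{thm:explicit}
Cut $\mathcal C$ by the hyperplanes
\[
\sum_{j\in K}\lambda_j=th\qquad\text{for $K\subseteq\{1,\ldots,n\}$ and $t\in\{0,1,\ldots,w\}$,}
\]
and refine the result to a rational simplicial fan. On each ray take $w!$ times the primitive lattice vector as generator. Then every relatively open cone of this fan is adapted, for every $\mu\vdash w$.
\end{theorem}

\begin{proof}
We use a matroid argument in the manner of Howard \cite{How}. The algebra $P=\Sym(\C^n\otimes\C^w)^{U_n}$ is generated by the minors of an $n\times w$ matrix that use an initial set of rows. The ring $S$ is the ring of invariants of a reductive group acting on $P$. So every point of $\Spec S$ lifts to a point $z$ of $\Spec P$.

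Such a point is a tuple $(p_1,\ldots,p_n)$, where $p_j$ is a multiple, possibly zero, of the Pl\"ucker vector of $F_j$ for some complete flag $F_\bullet$ in $\C^w$. For $I\subseteq\{1,\ldots,w\}$, let $\rk_j(I)$ be the dimension of the projection of $F_j$ to $\C^I$. This is the rank function of the matroid of $F_j$.

Let $(\lambda,h)$ be a lattice point of $\mathcal C$. The space $R_{(\lambda,h)}$ is spanned by the products that contain $\lambda_j-\lambda_{j+1}$ minors of size $j$ and use each column $h$ times. Edmonds \cite{Edm} proved the following for any list of matroids on a common ground set. A nonnegative integer vector is a sum of bases, one from each matroid, if and only if its sum over each subset $I$ is at most the sum of the ranks of $I$, with equality for the ground set. Therefore some element of $R_{(\lambda,h)}$ is nonzero at $z$ if and only if
\[
\lambda_j=\lambda_{j+1}\ \text{ whenever } p_j=0,
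\qquad\text{and}\qquad
h|I|\leqslant\sum_{j=1}^n(\lambda_j-\lambda_{j+1})\rk_j(I)\ \text{ for all } I.
\]
Since $\rk_j(I)-\rk_{j-1}(I)\in\{0,1\}$, the last sum equals $\sum_{j\in K}\lambda_j$ for a set $K$ that depends only on $I$ and $F_\bullet$. So these conditions define a closed cone $\mathcal C_z$ which is a union of cones of the fan.

Suppose that a lattice point of a relatively open cone $\sigma$ is visible at $z$. Then $\overline\sigma\subseteq\mathcal C_z$. If $v$ is the primitive vector on a ray of $\overline\sigma$, some element of $R_v$ is therefore nonzero at $z$. As $R_v$ is stable under $S_w$, a general $g\in R_v$ satisfies $(\pi g)(z)\neq0$ for all $\pi\in S_w$. The product $\prod_\pi\pi g$ shows that $w!\,v$ is visible at $z$.
\end{proof}

Thus a positive expansion \eqref{eq:gf} of $A_\mu(z,q)$, or of $\mathbb A_\mu$ with $m=1$, is obtained by taking differences in a finite table of coefficients. No search for a positive form is needed.

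\begin{example}
Let $\mu=(3)$ and $n=2$. The rays are spanned by $((3,3),2)$, $((2,1),1)$, and $((3,0),1)$. Take $v_1=((12,6),6)$ and $v_2=((18,0),6)$. On the cone they span, $f(\lambda,h)$ is the number of partitions of $\lambda_2$ into parts $2$ and $3$. Equation~\eqref{eq:newton} reads $f(u+k_1v_1+k_2v_2)=f(u)+k_1$.
\end{example}

\subsection{Splitting the Littlewood--Richardson rule}

Fix $w$ and $n$. Let $\mathrm{LR}^\lambda_\nu$ be the set of $w$-tuples of semistandard tableaux of shape $\nu$, with entries at most $n$, whose concatenated reading word is a Yamanouchi word of content $\lambda$. Then
\begin{equation}\label{eq:LR}
|\mathrm{LR}^\lambda_\nu|=\langle s_\nu^w,s_\lambda\rangle=\sum_Q\aaa^\lambda_{\mathrm{shape}(Q)[\nu]},
\end{equation}
where $Q$ runs over the standard Young tableaux with $w$ cells. We record a tuple by the number of times each letter occurs in each row of each tableau. This identifies $\mathrm{LR}=\bigsqcup_{\lambda,\nu}\mathrm{LR}^\lambda_\nu$ with the set of lattice points of a rational cone.

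A subset of $\ZZ^p$ is \emph{semilinear} if it is defined by a finite Boolean combination of linear inequalities and congruences. A map is semilinear if its graph is.

\begin{theorem}[{\cite[\S5]{CH}}]\label{thm:CH}
Let $Y\subseteq\ZZ^r\times\ZZ^p$ and $Y'\subseteq\ZZ^r\times\ZZ^{p'}$ be semilinear. Suppose that their fibers over each point of $\ZZ^r$ are finite and have the same size. Then there is a semilinear bijection $Y\to Y'$ that preserves the first component.
\end{theorem}

\begin{cor}\label{cor:split}
There is a partition $\mathrm{LR}=\bigsqcup_Q\mathrm{LR}(Q)$ into semilinear sets such that
\[
\aaa^\lambda_{\mathrm{shape}(Q)[\nu]}=|\mathrm{LR}^\lambda_\nu\cap\mathrm{LR}(Q)|
\]
for every $Q$ and all partitions $\lambda,\nu$ with at most $n$ rows.
\end{cor}

\begin{proof}
Take $m=n$. By Corollary~\ref{cor:cones}(1), for each $Q$ there is a semilinear set $Y_Q$ whose fiber over $(\lambda,\nu)$ has size $\aaa^\lambda_{\mathrm{shape}(Q)[\nu]}$. By \eqref{eq:LR} and Theorem~\ref{thm:CH}, there is a semilinear bijection $\bigsqcup_QY_Q\to\mathrm{LR}$ that preserves $(\lambda,\nu)$. Let $\mathrm{LR}(Q)$ be the image of $Y_Q$. It is semilinear because semilinear sets are closed under projection.
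\end{proof}

\subsection{The Foulkes conjecture}

Fix $b\geqslant1$. The Foulkes conjecture for $b$ says that
\[
D_b=\sum_{a\geqslant b}\ \sum_{\ell(\lambda)\leqslant b}\bigl(\aaa^\lambda_{a[b]}-\aaa^\lambda_{b[a]}\bigr)x^\lambda y^a
\]
has nonnegative coefficients. The strategy proposed in \cite{GOSSZ} is to exhibit $D_b$ as a positive series. We show that such an expression exists whenever the conjecture is true.

The following lemma is a standard consequence of the existence of Stanley decompositions \cite{SW}. Applied to $M$, it already gives the existence of some positive expansion of $\mathbb A_\mu$ and $\mathbb B_\mu$. It gives neither cones with apex at the origin nor the formula \eqref{eq:gf}.

\begin{lemma}\label{lem:stanley}
Let $A$ be a finitely generated $\NN^r$-graded algebra with $A_0=\C$. The Hilbert series of every finitely generated $\NN^r$-graded $A$-module is positive.
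\end{lemma}

\begin{proof}
We use induction on the Krull dimension. A graded prime filtration reduces the claim to the case of a graded domain $B=A/\mathfrak p$. If $B\neq\C$, choose a nonzero element $\theta\in B$ of degree $\delta\neq0$. The Hilbert series of $B$ is that of $B/\theta B$ divided by $1-X^\delta$.
\end{proof}

\begin{proposition}
The Foulkes conjecture holds for $b$ if and only if $D_b$ is positive.
\end{proposition}

\begin{proof}
A positive series has nonnegative coefficients. For the converse, consider the Foulkes--Howe maps $\Sym^a(\Sym^b\C^b)\to\Sym^b(\Sym^a\C^b)$. As $a$ varies they form an equivariant ring homomorphism, which is surjective for all $a$ beyond some $a_0\geqslant b$ \cite{Bri}. The $U_b$-invariants of its kernel in degrees $a>a_0$ form an ideal of $\Sym(\Sym^b\C^b)^{U_b}$. The Hilbert series of this ideal is the part of $D_b$ with $a>a_0$, and it is positive by Lemma~\ref{lem:stanley}. The rest of $D_b$ is a polynomial, which has nonnegative coefficients by assumption.
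\end{proof}

The conjecture is known for $b\leqslant5$ \cite{CIM}, and the case $b=6$ is the subject of \cite{OAI}.

\section{Stretched coefficients and Mulmuley's conjecture}\label{s:stretch}

Fix nonempty partitions $\lambda,\mu,\nu$ with $|\lambda|=|\mu||\nu|$, and consider
\[
g(k)=\aaa^{k\lambda}_{k\mu[\nu]}\qquad\text{or}\qquad g(k)=\aaa^{k\lambda}_{\mu[k\nu]} .
\]
Mulmuley's conjecture asks for a polytope $P$ such that the first function counts the lattice points of $kP$. We show that only the lattice has to be changed. A subset of $\mathbb Q^p$ is \emph{periodic} if it is a finite union of cosets of $\ZZ^p$.

\begin{theorem}\label{thm:stretch}
Suppose that $g(k)\neq0$ for some $k\geqslant1$, and let $e$ be the degree of the quasi-polynomial $g$. There are a closed rational simplex $P\subset\R^{e+1}$ of dimension $e$ and a periodic set $\Gamma\subset\mathbb Q^{e+1}$ such that
\[
g(k)=|kP\cap\Gamma|\qquad\text{for all }k\geqslant0 .
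\]
\end{theorem}

\begin{proof}
For a suitable choice of the data in Section~\ref{ss:algebras} we have $g(k)=\dim M_{k\gamma}$. As in Proposition~\ref{prop:vanish}, the domain $R^{(\gamma)}$ has rational singularities. Let $p\geqslant1$ be its dimension. Choose a homogeneous system of parameters $\theta_1,\ldots,\theta_p$ in $S^{(\gamma)}$, all of the same degree $N$.

By Theorem~\ref{thm:tools}(3), $R^{(\gamma)}$ is free over $\C[\theta_1,\ldots,\theta_p]$, with a homogeneous basis in degrees less than $pN$. The same then holds for its direct summand $\bigoplus_kM_{k\gamma}$. Hence
\begin{equation}\label{eq:hironaka}
\sum_{k\geqslant0}g(k)t^k=\frac{t^{b_1}+\cdots+t^{b_l}}{(1-t^N)^p}\qquad\text{with } 0\leqslant b_j<pN,
\end{equation}
and in particular $p=e+1$.

We choose distinct rational points $z_1,\ldots,z_l\in[0,1)^p$ such that the coordinates of $z_j$ sum to $b_j/N$. To see that this is possible, suppose first that $p\geqslant2$. Then at most one $b_j$ is zero, and each positive $b_j$ leaves infinitely many choices. If $p=1$, then the graded pieces of $R^{(\gamma)}$ have dimension at most one, so the $b_j$ are already distinct.

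Put
\[
P=\{a\in\R^p_{\geqslant0}\mid a_1+\cdots+a_p=1/N\}
\qquad\text{and}\qquad
\Gamma=\bigsqcup_j\,(z_j+\ZZ^p).
\]
Since $z_j\in[0,1)^p$, the points of $z_j+\ZZ^p$ in $kP$ are the points $z_j+a$ with $a\in\NN^p$ and $b_j+N|a|=k$. By \eqref{eq:hironaka}, their total number is $g(k)$.
\end{proof}

\begin{example}
The counterexample of Kahle and Micha\l ek is $g(k)=\aaa^{(7k,5k)}_{(4k)[3]}$. Its generating function is $(1+t^4)/((1-t^2)(1-t^3))$; see \cite[\S5.1]{GOSSZ}. So $g(k)$ is the number of pairs $(a_1,a_2)\in\NN^2$ with
\[
a_1+a_2=2k\qquad\text{and}\qquad(a_1\bmod4,\ a_2\bmod6)\in\{(0,0),(3,5)\}.
\]
\end{example}

\begin{remark}
Two relaxations of Mulmuley's conjecture are discussed in \cite[\S5.1]{GOSSZ}. The one that allows unions of translated cones holds by \eqref{eq:hironaka}. The other asks for half-open polytopes with neither translations nor congruences. By Corollary~\ref{cor:cones}(1), it holds for $g(Nk)$, $k\geqslant1$, when $N$ is divisible enough. It fails for $g(k)=\aaa^{(k,k)}_{11[k]}$, because $g(1)>g(2)$. So the cosets cannot be removed from Corollary~\ref{cor:cones}(1). We do not know whether it holds for every function $\aaa^{k\lambda}_{k\mu[\nu]}$.
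\end{remark}

\section{Explicit rules in unbounded rank}\label{s:rules}

In this section, we drop the bound on the length of $\lambda$. Both rules come from the fermionic formula for a threefold tensor product, and in particular from the centers of symmetry of its terms. Kirillov \cite{Kir} used these centers to prove the unimodality of principal specializations of Schur functions and of their Kronecker products. A related positive rule for two-row Kronecker coefficients appears in \cite{Two}.

\subsection{Rigged configurations}

Let $\g$ be a simply laced simple Lie algebra with Cartan matrix $(C_{jk})$, simple roots $\alpha_j$, and fundamental weights $\omega_j$. Fix a minuscule node $b$ and an integer $h\geqslant1$. Let $V=V(h\omega_b)$ be the irreducible module of highest weight $h\omega_b$, with highest weight vector $v$.

Given distinct $z_1,z_2,z_3\in\C$, let $x\otimes t^d\in\g[t]$ act on $V^{\otimes3}$ by $\sum_iz_i^dx^{(i)}$, where $x^{(i)}$ acts on the $i$th factor. Let $F_d$ be the span of the vectors obtained from $v^{\otimes3}$ by products of such operators of total $t$-degree at most $d$. The $F_d$ are $\g$-submodules that exhaust $V^{\otimes3}$, and $\bigoplus_dF_d/F_{d-1}$ is the \emph{fusion product} of Feigin and Loktev \cite{FL}. For a dominant weight $\Lambda$, put
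\[
K_\Lambda(q)=\sum_{d\geqslant0}[F_d/F_{d-1}:V(\Lambda)]\,q^d .
\]

For a partition $\eta$ let $N_i(\eta)=\sum_k\min(i,\eta_k)$. A \emph{configuration} of weight $\Lambda$ is a family $\xi=(\xi^{(j)})$ of partitions, one for each node, such that $\sum_j|\xi^{(j)}|\alpha_j=3h\omega_b-\Lambda$ and all the \emph{vacancy numbers}
\[
\pp^{(j)}_i=3\delta_{jb}\min(i,h)-\sum_kC_{jk}N_i(\xi^{(k)})\qquad(i\geqslant1)
\]
are nonnegative. Let $\mm^{(j)}_i$ be the number of parts of $\xi^{(j)}$ equal to $i$, and put
\[
\cc(\xi)=\frac12\sum_{i,j,k}C_{jk}\,\mm^{(j)}_iN_i(\xi^{(k)}).
\]
The definitions give
\begin{equation}\label{eq:center}
2\cc(\xi)+\sum_{i,j}\mm^{(j)}_i\pp^{(j)}_i=3N_h(\xi^{(b)}).
\end{equation}

A \emph{rigging} $J$ of $\xi$ assigns to each pair $(i,j)$ a multiset of $\mm^{(j)}_i$ integers from $\{0,1,\ldots,\pp^{(j)}_i\}$. The \emph{cocharge} $\cc(\xi,J)$ is $\cc(\xi)$ plus the sum of all these integers. We write $\binom{a}{c}_q$ for the Gaussian polynomial with constant term $1$. Since $V$ is a Kirillov--Reshetikhin module, the following formula applies.

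\begin{theorem}[\cite{AK,DK}]\label{thm:fermionic}
For every choice of distinct $z_1,z_2,z_3$,
\[
K_\Lambda(q)=\sum_\xi q^{\cc(\xi)}\prod_{i,j}\binom{\pp^{(j)}_i+\mm^{(j)}_i}{\mm^{(j)}_i}_{\!q}=\sum_{(\xi,J)}q^{\cc(\xi,J)},
\]
where $\xi$ runs over the configurations of weight $\Lambda$ and $J$ over the riggings of $\xi$.
\end{theorem}

\subsection{The cube of a rectangle}

Let $\nu=(h^b)$ and $\lambda\vdash3hb$. Take $\g=\mathfrak{sl}_n$ with $n>\max(b,\ell(\lambda))$. A configuration of weight $\lambda$ then has
\[
|\xi^{(j)}|=3h\min(j,b)-(\lambda_1+\cdots+\lambda_j).
\]
Let $\mathrm{RC}$ be the set of rigged configurations of weight $\lambda$. \emph{Complementation} is the involution $\rho\mapsto\bar\rho$ of $\mathrm{RC}$ that replaces each integer $a$ attached to $(i,j)$ by $\pp^{(j)}_i-a$. By \eqref{eq:center},
\begin{equation}\label{eq:mod3}
\cc(\rho)+\cc(\bar\rho)\equiv0\pmod3 .
\end{equation}

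\begin{theorem}\label{thm:cube}
Let $\mathcal P$ be the set of unordered pairs $\{\rho,\bar\rho\}\subseteq\mathrm{RC}$ with $\rho\neq\bar\rho$ and $\cc(\rho)\equiv0\pmod3$. Then
\begin{align*}
\aaa^\lambda_{3[\nu]}&=|\mathcal P|+\#\{\rho=(\xi,J)\in\mathrm{RC}\mid\rho=\bar\rho,\ \cc(\xi)\text{ even}\},\\
\aaa^\lambda_{21[\nu]}&=\#\{\rho\in\mathrm{RC}\mid\cc(\rho)\equiv1\pmod3\},\\
\aaa^\lambda_{111[\nu]}&=|\mathcal P|+\#\{\rho=(\xi,J)\in\mathrm{RC}\mid\rho=\bar\rho,\ \cc(\xi)\text{ odd}\}.
\end{align*}
\end{theorem}

\begin{proof}
The three coefficients are the multiplicities of the trivial, standard, and sign representations of $S_3$ in $H=\Hom_\g(V_\lambda,V^{\otimes3})$. We first compute the character of $H$.

Suppose that $\pi\in S_3$ and $\zeta\in\C^*$ satisfy $z_{\pi^{-1}(i)}=\zeta z_i$ for all $i$. The permutation $\pi$ of the tensor factors fixes $v^{\otimes3}$ and conjugates the operator $x\otimes t^d$ to $\zeta^d\,x\otimes t^d$. So it acts on $F_d/F_{d-1}$ by the scalar $\zeta^d$, and its trace on $H$ is $K_\lambda(\zeta)$.

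From now on let $\zeta$ be a primitive cube root of unity. Take $(z_1,z_2,z_3)=(1,\zeta,\zeta^2)$, and then $(z_1,z_2,z_3)=(1,-1,0)$. By Theorem~\ref{thm:fermionic}, both choices give the same polynomial $K_\lambda$. Hence the traces on $H$ of the identity, a $3$-cycle, and a transposition are $K_\lambda(1)$, $K_\lambda(\zeta)$, and $K_\lambda(-1)$.

Next, on the vector space with basis $\mathrm{RC}$, define
\[
(123)\cdot\rho=\zeta^{\cc(\rho)}\rho
\qquad\text{and}\qquad
(12)\cdot\rho=(-1)^{\cc(\xi)}\bar\rho
\qquad\text{for }\rho=(\xi,J).
\]
By \eqref{eq:mod3}, these operators satisfy the relations of $S_3$. The identity has trace $K_\lambda(1)$ and the $3$-cycle has trace $K_\lambda(\zeta)$.

For the transposition, note that the number of self-complementary multisets of size $\mm$ in $\{0,\ldots,\pp\}$ is the trace on $\Sym^\mm(\Sym^\pp\C^2)$ of the matrix exchanging the two basis vectors. That matrix has eigenvalues $1$ and $-1$, so the number is $\binom{\pp+\mm}{\mm}_{-1}$. By Theorem~\ref{thm:fermionic}, the transposition has trace $K_\lambda(-1)$. So this representation is isomorphic to $H$.

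It remains to decompose it. A pair $\{\rho,\bar\rho\}$ with cocharges $1$ and $2$ modulo $3$ spans a standard representation. A pair in $\mathcal P$ spans the sum of the trivial and sign representations. If $\rho=\bar\rho$, then $3$ divides $\cc(\rho)$ by \eqref{eq:mod3}. In that case $\rho$ spans the trivial or the sign representation according to the parity of $\cc(\xi)$.
\end{proof}

\begin{example}
Let $\nu=(2,2)$ and $\lambda=(4,4,2,2)$. The only configuration is $\xi=((2),(2,2),(2))$, and $\cc(\xi)=4$. The parts of $\xi^{(1)}$ and $\xi^{(3)}$ have vacancy number $0$, and the two parts of $\xi^{(2)}$ have vacancy number $2$. The riggings $00,01,02,11,12,22$ have cocharges $4,5,6,6,7,8$. Both $02$ and $11$ are self-complementary. Hence
\[
\aaa^\lambda_{3[\nu]}=2,\qquad\aaa^\lambda_{21[\nu]}=2,\qquad\aaa^\lambda_{111[\nu]}=0 .
\]
\end{example}

\begin{remark}
The proof applies verbatim to $V(h\omega_b)^{\otimes3}$ for every minuscule node in types $D$ and $E$.
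\end{remark}

\subsection{Outer partitions with two rows}

Let $\lambda\vdash2w$. Take $\g=\mathfrak{so}_{2n}$ with $n\geqslant\max(4,\ell(\lambda))$ and simple roots $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $j<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$. Put
\[
b=n,\qquad h=2w,\qquad\Lambda=3h\omega_n-\sum_i\lambda_i\epsilon_{n+1-i}.
\]
The weight $\Lambda$ is dominant. A configuration of weight $\Lambda$ has
\[
|\xi^{(n)}|=w,\qquad|\xi^{(n-1)}|=w-\lambda_1,\qquad|\xi^{(n-j)}|=\lambda_{j+1}+\lambda_{j+2}+\cdots\quad\text{for }j\geqslant2 .
\]
As in \cite{GOSSZ}, let $[k]_q=(q^k-q^{-k})/(q-q^{-1})$.

\begin{theorem}\label{thm:pencil}
For $\mu=(\mu_1,\mu_2)\vdash w$, the number $\aaa^\lambda_{\mu[11]}=\aaa^{\lambda'}_{\mu[2]}$ is the coefficient of $[\mu_1-\mu_2+1]_q$ in
\begin{equation}\label{eq:pencil}
\sum_\xi\ \prod_{i,j}s_{\mm^{(j)}_i}\bigl[s_{\pp^{(j)}_i}\bigr](q,q^{-1}),
\end{equation}
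where $\xi$ runs over the configurations of weight $\Lambda$.
\end{theorem}

\begin{proof}
The two plethysm coefficients agree by the conjugation symmetry of plethysm \cite[\S I.8, Ex.~1]{Mac}.

Write $\g=\uu^-\oplus\mathfrak{gl}_n\oplus\uu^+$, where $\uu^-\cong\bigwedge^2(\C^n)^*$ is abelian. The \emph{depth} of a weight is the coefficient of $\alpha_n$ in its difference from the highest weight. The module $V$ is the quotient of the generalized Verma module $\Sym(\uu^-)v$ by the submodule generated by a singular vector of depth $h+1$. So in depths at most $h$,
\[
V^{\otimes3}=\Sym\Bigl(\uu^-\otimes\C[t]\big/\textstyle\prod_i(t-z_i)\Bigr)\,v^{\otimes3}.
\]
The algebra $(\mathfrak{gl}_n\oplus\uu^+)[t]$ acts on $v^{\otimes3}$ by scalars. By the Poincar\'e--Birkhoff--Witt theorem, $F_d$ is therefore obtained using operators from $\uu^-[t]$ alone. Hence in depths at most $h$ the fusion product is $\Sym(\uu^-\otimes\langle1,t,t^2\rangle)\,v^{\otimes3}$.

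For a finite-dimensional $\g$-module $E$, the multiplicity of $V(\Lambda)$ in $E$ equals the multiplicity in $E/\uu^-E$ of the irreducible $\mathfrak{gl}_n$-module of highest weight $\Lambda$. The weight $\Lambda$ has depth $w\leqslant h$. So $K_\Lambda(q)$ is the graded multiplicity of $V_\lambda^*$ in $\Sym^w(\uu^-\otimes\langle t,t^2\rangle)$. By the Cauchy identity,
\[
K_\Lambda(q)=\sum_{\mu\vdash w,\ \ell(\mu)\leqslant2}\aaa^\lambda_{\mu[11]}\,s_\mu(q,q^2).
\]
Replace $q$ by $q^2$ and divide by $q^{3w}$. On the right-hand side, $s_\mu(q,q^2)$ becomes $[\mu_1-\mu_2+1]_q$.

On the left-hand side we apply Theorem~\ref{thm:fermionic}. Every configuration has $N_h(\xi^{(n)})=w$, so \eqref{eq:center} gives $2\cc(\xi)-3w=-\sum_{i,j}\mm^{(j)}_i\pp^{(j)}_i$. Since $q^{-\mm\pp}\binom{\pp+\mm}{\mm}_{q^2}=s_\mm[s_\pp](q,q^{-1})$, the left-hand side becomes \eqref{eq:pencil}.
\end{proof}

The coefficient $a^{[k]}_{\mm[\pp]}$ of $[k]_q$ in $s_\mm[s_\pp](q,q^{-1})$ counts the marked trees of \cite{PPS}. Expanding \eqref{eq:pencil} by the Clebsch--Gordan rule gives a rule without signs.

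\begin{cor}
For a configuration $\xi$, list the pairs $(\mm^{(j)}_i,\pp^{(j)}_i)$ with $\mm^{(j)}_i>0$ as $(\mm_1,\pp_1),\ldots,(\mm_e,\pp_e)$. For $\mu=(\mu_1,\mu_2)\vdash w$, the coefficient $\aaa^\lambda_{\mu[11]}$ is the number of ways to choose
\begin{enumerate}
\item a configuration $\xi$ of weight $\Lambda$;
\item for each $1\leqslant i\leqslant e$, an integer $k_i\geqslant1$ and one of the $a^{[k_i]}_{\mm_i[\pp_i]}$ marked trees;
\item integers $l_0=1,l_1,\ldots,l_e=\mu_1-\mu_2+1$ such that, for each $i$, the sum $l_{i-1}+l_i+k_i$ is odd and $|l_{i-1}-k_i|<l_i<l_{i-1}+k_i$.
\end{enumerate}
\end{cor}

\begin{example}
Let $w=2$. Each of $\lambda=(2,2)$, $(2,1,1)$, and $(1,1,1,1)$ has exactly one configuration. The sum \eqref{eq:pencil} equals $[3]_q$, $[1]_q$, and $[3]_q$, respectively. This recovers $s_2[s_{11}]=s_{22}+s_{1111}$ and $s_{11}[s_{11}]=s_{211}$.
\end{example}

\end{document}
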